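\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amsmath,amssymb,times}

\def\Z{{\mathbb Z}}
\def\Pt{{\rm Pt}}
\def\cc{\mathrel{\xrightarrow{cc}}}
\def\ncc{\mathrel{\thickspace\not\negthickspace\xrightarrow{cc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newenvironment{proof}{\par\medskip\noindent{\bf Proof: }}
  {\unskip\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1: }}
  {\unskip\hfill$\Box$\par\medskip}

\title{Cycle-continuous mappings -- a Hedetniemi-type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cycle-continuous mappings define a quasi-order on graphs, in which the 3-edge-colorable
graphs lie below all other cubic graphs. We prove an analogue of Hedetniemi's conjecture for a
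large class of targets in this order. Any two connected bridgeless cubic graphs color a common
cubic graph~$K$ with the following property: $K$ maps to a cyclically 5-edge-connected cubic graph
$H$, other than the Petersen graph, only if one of the two given graphs does.
For the Petersen graph we obtain a weaker statement by a different argument.
Consequently, every cyclically 5-edge-connected cubic graph is meet-irreducible among cubic graphs.
\end{abstract}

\section{Introduction}

A \emph{cycle} is an edge set in which all degrees are even, and a \emph{circuit} is a connected
2-regular graph. A mapping $f:E(G)\to E(H)$ is \emph{cycle-continuous} if $f^{-1}(C)$ is a cycle for
each cycle $C$ of~$H$. We write $G\cc H$ when such a mapping exists.
For cubic graphs the basic example is an \emph{$H$-coloring} of~$G$: a mapping of vertices and edges
that sends the three edges at each vertex bijectively to the three edges at its image.
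A coloring by $K_2^3$, the graph formed by three parallel edges, is a 3-edge-coloring.

Jaeger~\cite{Jaeger} conjectured that every bridgeless graph maps to the Petersen graph~$\Pt$.
With this conjecture in view, DeVos, Ne\v{s}et\v{r}il, and Raspaud~\cite{DNR} began to study the
quasi-order~$\cc$, and \v{S}\'amal~\cite{Samal} proved that it contains every countable poset.
The conjecture has recently been disproved; see Putman~\cite{Putman} and
Goedgebeur et al.~\cite{GJMMMU}.

These results concern upper bounds and incomparability. Here we turn to lower bounds.
Suppose that two graphs both fail to map to~$H$. Is there one obstruction that lies below both?
For homomorphisms to complete graphs this is Hedetniemi's conjecture. It holds for
$K_3$~\cite{ES} and fails for large complete graphs~\cite{Shitov}.
Its natural extension holds for targets without 4-circuits~\cite{Wrochna}.

We borrow the terminology of that area~\cite{HHMN}. A graph $H$ is \emph{multiplicative}
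(among cubic graphs) if, for all connected bridgeless cubic graphs $G_1,G_2\ncc H$, there is a cubic
graph $K$ with
$$
  K\cc G_1,\qquad K\cc G_2,\qquad K\ncc H .
$$
It is \emph{meet-irreducible} if this holds whenever, in addition, $H\cc G_1$ and $H\cc G_2$.
In that case $H$ is not the greatest lower bound of two such graphs strictly above it.

For homomorphisms, the categorical product is the only candidate for~$K$ that has to be examined.
No such product is at hand for cycle-continuous mappings, and our main result constructs a
substitute. Let $W$ be the graph obtained from $\Pt$ by deleting two adjacent vertices.
Call a cubic graph \emph{admissible} if it is cyclically 4-edge-connected, has girth at least~5, and
has no subgraph isomorphic to~$W$. This includes every cyclically 4-edge-connected cubic graph of
girth at least~6.

\begin{theorem}\label{t:product}
For any two connected bridgeless cubic graphs $G_1$, $G_2$ there is a connected cubic graph $K$ that is
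both $G_1$-colorable and $G_2$-colorable, and such that
$$
  K\cc H \quad\hbox{if and only if}\quad G_1\cc H \ \hbox{ or }\ G_2\cc H
$$
holds for $H=K_2^3$ and for every admissible~$H$.
\end{theorem}

The graph $K$ does not depend on~$H$. The Petersen graph is not admissible, but it satisfies the
weaker of our two properties.

\begin{theorem}\label{t:Pt}
Let $G_1$, $G_2$ be connected bridgeless cubic graphs with $\Pt\cc G_i$ and $G_i\ncc\Pt$ for
$i=1,2$. Then some connected cubic graph is both $G_1$-colorable and $G_2$-colorable, but not
$\Pt$-colorable.
\end{theorem}

\begin{corollary}\label{c:five}
Every cyclically 5-edge-connected cubic graph is meet-irreducible. All of them, with the possible
exception of $\Pt$, are multiplicative.
\end{corollary}

A \emph{snark} is a connected bridgeless cubic graph that is not 3-edge-colorable.
The case $H=K_2^3$ of Theorem~\ref{t:product} says that any two snarks color a common snark.
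Iterating, we get a single sequence that approaches all snarks from below.

\begin{corollary}\label{c:sequence}
Let $H$ be $K_2^3$ or an admissible graph. There are snarks $L_1,L_2,\dots$, none of which maps
to~$H$, such that every snark $G\ncc H$ colors all but finitely many of them.
\end{corollary}

The proof of Theorem~\ref{t:product} combines three known ideas.
The first is Kochol's superposition~\cite{Kochol}.
The second is the use of~$W$ as a building block, which goes back to Blanu\v{s}a and
Isaacs~\cite{Isaacs}; its Petersen colorings were determined in~\cite{GJMMMU}.
The third is that commuting subgroups of a free group are very restricted, which underlies
Wrochna's theorem~\cite{Wrochna}.
The new step links the last two. We use copies of $W$ to force an $H$-coloring of $K$ to
induce a continuous map from the topological product $G_1\times G_2$ to~$H$.

Our results are about the order itself. They do not settle any of the conjectures that Jaeger's
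conjecture would have implied, and we do not decide whether $\Pt$ is multiplicative.

\section{Properties of cycle-continuous mappings}

\subsection{Basics}

Graphs may have loops and parallel edges, except that cubic graphs are loopless.
A \emph{multipole} is a cubic graph in which some edges are \emph{dangling}, that is, have only one
end at a vertex. Colorings of multipoles are defined as for graphs.

A \emph{cut} is the set $\delta(U)$ of edges leaving a vertex set~$U$.
Let $A(H)$ be the quotient of $\Z_2^{E(H)}$ by the space of cuts, and let $[e]\in A(H)$ be the class
of an edge~$e$. The following standard fact is a restatement of \cite[Lemma~2.2]{Samal}; see
also~\cite{DNR}.

\begin{lemma}\label{l:flow}
A mapping $f:E(G)\to E(H)$ is cycle-continuous if and only if $e\mapsto[f(e)]$ is an $A(H)$-flow
on~$G$.
\end{lemma}

We use several immediate consequences without further comment.
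\begin{itemize}
\item An $H$-coloring is cycle-continuous. Conversely, if $H$ is a cyclically 4-edge-connected cubic
graph, its only 3-edge-cuts are the sets $\delta(\{v\})$. Hence every cycle-continuous mapping from a
cubic graph to $H$ is an $H$-coloring.
\item We have $A(K_2^3)=\Z_2^2$, so $G\cc K_2^3$ means that $G$ has a nowhere-zero $\Z_2^2$-flow.
\item If $G'$ is obtained from $G$ by identifying vertices and deleting some of the loops, then
$G'\cc G$.
\item A graph that maps to a bridgeless graph is bridgeless.
\end{itemize}

Let $H$ be a connected simple cubic graph and $c$ an $H$-coloring of a multipole~$M$.
An edge $zz'$ is \emph{poor} if $c(z)=c(z')$, and \emph{rich} otherwise.
Ignoring dangling edges, we regard $c$ as a continuous map: a poor edge goes to a point and a rich edge
goes onto its color.

Suppose $M$ is connected and $c_*\pi_1(M)$ lies in a subgroup $\Lambda$ of $\pi_1(H)$.
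Then $c$ lifts to the cover $\tilde H$ corresponding to~$\Lambda$.
The lift is an $\tilde H$-coloring: the color of an edge at $z$ lifts to the unique edge above it at
the lift of~$z$. Any 3-edge-coloring of $\tilde H$ therefore pulls back to~$M$.
For trivial $\Lambda$ the cover is the infinite cubic tree, and for cyclic $\Lambda$ it has at most one
circuit.

\begin{lemma}\label{l:tree}
A connected cubic graph, possibly infinite, with at most one circuit is 3-edge-colorable.
In the infinite cubic tree, any two distinct edges get different colors in some 3-edge-coloring,
and any two edges without a common end get the same color in some 3-edge-coloring.
\end{lemma}

\begin{proof}
Color the circuit, or a path containing the two edges, and extend greedily outwards.
\end{proof}

\subsection{Expanding a vertex}

The next lemma replaces a vertex of any degree by a cubic multipole, while respecting two mappings at
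once.

\begin{lemma}\label{l:expand}
Let $G_1$, $G_2$ be connected cubic graphs. Let $(a_j,b_j)\in E(G_1)\times E(G_2)$,
$j=1,\dots,d$, satisfy $\sum_j[a_j]=0$ in $A(G_1)$ and $\sum_j[b_j]=0$ in $A(G_2)$.
Then there is a multipole with $d$ dangling edges that has a $G_1$-coloring and a $G_2$-coloring
in which the $j$-th dangling edge gets $a_j$ and $b_j$, respectively.
\end{lemma}

\begin{proof}
A \emph{triple} is a set $\{(a,b),(a',b'),(a'',b'')\}$, where $a,a',a''$ are the edges at a vertex
of~$G_1$ and $b,b',b''$ are the edges at a vertex of~$G_2$.
We first show that the vector $\mu=\sum_j(a_j,b_j)\in\Z_2^{E(G_1)\times E(G_2)}$ is a sum of
triples.

The projections of $\mu$ to the two coordinates are cuts $\delta(U_1)$ and $\delta(U_2)$.
Since the graphs are cubic, $|U_i|\equiv|\delta(U_i)|\equiv d\pmod 2$.
List $U_1$ and $U_2$, and pad the shorter list by repeating a vertex an even number of times.
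Pairing the two lists gives triples whose sum has the same projections as~$\mu$.
So we may assume that both projections are zero.

Now $\mu$ is a cycle of the complete bipartite graph on $E(G_1)$ and $E(G_2)$. It is therefore a sum of
vectors
$$
  R(a,a';b,b')=(a,b)+(a,b')+(a',b)+(a',b').
$$
Line graphs of connected graphs are connected. By telescoping along paths in them, it suffices to treat
the case where $a\ne a'$ have a common end and $b\ne b'$ have a common end.
If $a''$, $b''$ are the third edges at these ends, then $R(a,a';b,b')$ is the sum of the triples
$$
  \{(a,b),(a',b'),(a'',b'')\}\quad\hbox{and}\quad\{(a,b'),(a',b),(a'',b'')\}.
$$

Take a list of triples with sum~$\mu$. By adding triples in identical pairs, ensure that each pair
$(a,b)$ occurs in the list at least as often as among the $(a_j,b_j)$.
For each triple create a vertex with three half-edges labelled by its members.
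Choose $d$ half-edges with the prescribed labels to be dangling.
Every label remains on an even number of half-edges, so the rest can be joined in pairs with equal
labels. No loop arises, since the members of a triple are distinct.
The two coordinates of the labels are the required colorings.
\end{proof}

\begin{corollary}\label{c:cubic}
Let $G_1$, $G_2$ be connected cubic graphs. If $K\cc G_1$ and $K\cc G_2$, then $K\cc K'$ for some cubic
graph $K'$ that is both $G_1$-colorable and $G_2$-colorable.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:expand} at every vertex of~$K$, counting loops twice.
Each cut $\delta(\{v\})$ of $K$ remains a cut in the resulting graph.
\end{proof}

\subsection{Properties of the block $W$}

We view $W$ as a multipole. It consists of a circuit $v_0v_1\dots v_7$, the chords $v_1v_5$ and
$v_3v_7$, and dangling edges $d_0,d_2,d_4,d_6$ at $v_0,v_2,v_4,v_6$.
To recover $\Pt$, attach $d_0,d_4$ to a new vertex, attach $d_2,d_6$ to another one, and join the two new
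vertices.

In every 3-edge-coloring of $W$, the edges $d_0,d_4$ have the same color, and so do $d_2,d_6$.
Indeed, the four colors sum to zero in $\Z_2^2$, so any other coloring would extend to~$\Pt$.

Two vertices of a graph are \emph{near} if they are equal or adjacent.
Two edges are \emph{close} if an end of one is near an end of the other.

\begin{lemma}\label{l:Wexists}
If $g,g'$ are close edges of a cubic graph~$G$, then $W$ has a $G$-coloring in which $d_0,d_4$ get $g$
and $d_2,d_6$ get~$g'$.
\end{lemma}

\begin{proof}
We can choose an end $p$ of $g$, an end $q$ of $g'$, and an edge $x\notin\{g,g'\}$ incident with both
$p$ and~$q$. (If $g$ and $g'$ have a common end, take $p=q$.)
Let $x,g,h$ be the edges at $p$, and let $x,g',h'$ be the edges at~$q$.
Color $v_0v_1$, $v_2v_3$, $v_4v_5$, $v_6v_7$ by~$x$. Color
$$
  d_0,\ v_0v_7,\ v_7v_3,\ v_3v_4,\ d_4\quad\hbox{by}\quad g,h,g,h,g,
$$
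and
$$
  d_2,\ v_2v_1,\ v_1v_5,\ v_5v_6,\ d_6\quad\hbox{by}\quad g',h',g',h',g'.
$$
\end{proof}

For $H=\Pt$, the following lemma is contained in the classification given in~\cite{GJMMMU}.

\begin{lemma}\label{l:Wforces}
Let $H$ be a connected cubic graph of girth at least~5, and let $c$ be an $H$-coloring of~$W$.
Then one of the following holds.
\begin{itemize}
\item[(a)] We have $c(d_0)=c(d_4)$ and $c(d_2)=c(d_6)$, and these two edges of $H$ are close.
\item[(b)] The coloring $c$ is injective on vertices, and so embeds $W$ as a subgraph of~$H$.
\end{itemize}
\end{lemma}

\begin{proof}
The rich edges of a 5-circuit trace a closed walk in~$H$.
If all five edges are rich, the circuit is mapped injectively.
Otherwise the walk has length at most four, so it stays in a subtree and is contractible.

In the latter case no two consecutive edges of the circuit are rich.
Such edges would have distinct colors, and so the walk would have length four.
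A closed walk of length four in a tree turns back at least twice, and each turn requires a poor edge.
This gives at least six edges.

Consider the 5-circuits $Q_i=v_iv_{i+1}v_{i+2}v_{i+3}v_{i+4}$ for $i=1,3,5,7$, with indices modulo~8.
The circuits $Q_i$ and $Q_{i+2}$ share two consecutive edges.
So either all four are mapped injectively, or none of them is.

Suppose all four are injective. Then every inner edge is rich, and vertices on a common $Q_i$ have
distinct images. The only other pairs are $v_0,v_4$ and $v_2,v_6$. Each is joined by a path of length
three, so its images are distinct as well. This is~(b).

Suppose none is injective. The circuits $Q_i$ generate $\pi_1(W)$, so $c$ lifts to the infinite cubic
tree. If $d_0$ and $d_4$ had different lifts, Lemma~\ref{l:tree} would give a 3-edge-coloring of $W$ in
which they differ. Hence $c(d_0)=c(d_4)$, and similarly $c(d_2)=c(d_6)$.
Finally, $v_0v_1$ and $v_1v_2$ are consecutive on $Q_7$, so one of them is poor.
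Thus $c(v_0)$ and $c(v_2)$ are near, and (a) holds.
\end{proof}

\begin{lemma}\label{l:near}
Let $p,q$ be vertices of a cubic graph of girth at least~5.
If every edge at $p$ is close to every edge at~$q$, then $p$ and $q$ are near.
\end{lemma}

\begin{proof}
Suppose not. As $p$ and $q$ have at most one common neighbor, $p$ has two neighbors $p',p''$ not adjacent
to~$q$, and $q$ has a neighbor $q'$ not adjacent to~$p$.
Since $pp'$ and $pp''$ are close to $qq'$, both $p'$ and $p''$ are adjacent to~$q'$.
Then $pp'q'p''$ is a 4-circuit.
\end{proof}

\section{The proof}

\subsection{Superposing one snark on another}

\begin{lemma}\label{l:superedge}
For every snark $G$ there is a multipole $D$ with four dangling edges, divided into a left pair and a
right pair, such that:
\begin{itemize}
\item[(D1)] in every 3-edge-coloring of $D$, the edges of the left pair get different colors;
\item[(D2)] $D$ has a 3-edge-coloring in which both pairs use the same two colors;
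\item[(D3)] $D$ has a $G$-coloring in which each pair is monochromatic.
\end{itemize}
\end{lemma}

\begin{proof}
Among the contractions of $G$ with no nowhere-zero $\Z_2^2$-flow, choose $Z$ with the fewest edges.
Let $e=st$ be a non-loop edge of~$Z$. Take a nowhere-zero $\Z_2^2$-flow on $Z/e$ and give $e$ any nonzero
value. The values then sum to zero at every vertex except $s$ and~$t$, where they have a common
sum~$\beta$. By the choice of $Z$, we have $\beta\ne0$.

Attach a left pair of dangling edges at $s$ and a right pair at~$t$.
Give each pair the two nonzero values other than~$\beta$; now every vertex has sum zero.
For a second labelling, label each edge of $Z$ by the corresponding edge of~$G$, and label all four
dangling edges by one fixed edge of~$G$. These labels sum to zero in $A(G)$ at every vertex.

Expand every vertex by Lemma~\ref{l:expand}, applied to $K_2^3$ and~$G$, and call the result~$D$.
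Properties (D2) and (D3) hold by construction.
In a 3-edge-coloring violating (D1), both pairs would sum to zero. Its restriction to $E(Z)$ would be a
nowhere-zero $\Z_2^2$-flow, which is impossible.
\end{proof}

Let $G_1$, $G_2$ be snarks, and let $D$ be the multipole given by Lemma~\ref{l:superedge} for~$G_2$.
We construct a cubic graph $S_{12}$ with a $G_1$-coloring and a $G_2$-coloring.

Orient $G_1$ arbitrarily. Replace each edge $e=uv$ by a copy $D_e$ of~$D$, with the left pair attached
to~$u$ and the right pair attached to~$v$. Color $D_e$ in two ways.
\begin{itemize}
\item Use (D2), naming the three colors by the edges of $G_1$ at~$u$, so that $e$ is the color missing from
the two pairs. This is a $G_1$-coloring that sends every vertex of $D_e$ to~$u$. Each pair sums to
$[e]$ in~$A(G_1)$.
\item Use (D3). This is a $G_2$-coloring in which each pair sums to zero in~$A(G_2)$.
\end{itemize}
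Each original vertex of $G_1$ now has degree six, and both labellings sum to zero there.
Expand these vertices by Lemma~\ref{l:expand}. The result is~$S_{12}$.

\begin{lemma}\label{l:project}
Let $H$ be a cubic graph and $c$ an $H$-coloring of $S_{12}$. Suppose that the left pair of every $D_e$
receives two distinct edges with a common end. Then $G_1\cc H$.
In particular, $S_{12}$ is not 3-edge-colorable.
\end{lemma}

\begin{proof}
View $c$ as an $A(H)$-flow, and let $x(e)$ be its sum on the left pair of~$D_e$.
The right pair has the same sum, because the four edges form a cut.
The cuts around the expanded vertices of $G_1$ show that $x$ is a flow on~$G_1$.
By assumption, $x(e)$ is the class of the third edge at the common end. So Lemma~\ref{l:flow} gives
$G_1\cc H$. The last assertion follows from (D1), since $G_1$ is a snark.
\end{proof}

We define $S_{21}$ in the same way, with the roles of $G_1$ and $G_2$ exchanged.

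\subsection{The product}

\begin{proofof}{Theorem~\ref{t:product}}
If $G_1$ or $G_2$ is 3-edge-colorable, it maps to every cubic graph, and $K=K_2^3$ works.
So assume that both are snarks.

\medskip\noindent{\it Construction.}
Let $K_0$ be the disjoint union of $S_{12}$, $S_{21}$, and one copy of $K_2^3$ for each pair
$(u_1,u_2)\in V(G_1)\times V(G_2)$. Color this last copy, for $i=1,2$, by the three edges of $G_i$
at~$u_i$. Then $K_0$ has a $G_1$-coloring $\varphi_1$ and a $G_2$-coloring~$\varphi_2$.
Give each vertex $z$ of $K_0$ the \emph{label}
$$
  \lambda(z)=(\varphi_1(z),\varphi_2(z)).
$$
Every possible label occurs. Call two labels near if they are near in both coordinates.
Adjacent vertices of $K_0$ have near labels.

To \emph{tie} two distinct edges $f,f'$ of $K_0$, cut both and insert a new copy of~$W$.
The two pieces of $f$ become $d_0$ and $d_4$, and the two pieces of $f'$ become $d_2$ and~$d_6$.
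If an edge is tied several times, the copies are inserted along it one after another.

For every two distinct vertices $z,z'$ with near labels, tie every edge at $z$ to every other edge
at~$z'$. Let $K$ be the resulting cubic graph.
It is connected, since $G_1$ and $G_2$ are connected and every label occurs.

If $f$ and $f'$ are tied, then $\varphi_i(f)$ and $\varphi_i(f')$ are close in~$G_i$.
By Lemma~\ref{l:Wexists}, both $\varphi_1$ and $\varphi_2$ extend to colorings of~$K$.
This proves the `if' part of the theorem.

A 3-edge-coloring of $K$ would give one color to all pieces of each edge of~$K_0$. It would thus induce a
3-edge-coloring of $S_{12}$, contrary to Lemma~\ref{l:project}. This settles the case $H=K_2^3$.

\medskip\noindent{\it A map on the product.}
Now let $H$ be admissible and suppose $K\cc H$. Then $K$ has an $H$-coloring.
Alternative (a) of Lemma~\ref{l:Wforces} holds for each inserted copy of~$W$.
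We therefore obtain an $H$-coloring $c$ of $K_0$ in which tied edges have close colors.
By Lemma~\ref{l:near},
\begin{equation}\label{e:near}
  \hbox{if $\lambda(z)$ and $\lambda(z')$ are near, then $c(z)$ and $c(z')$ are near.}
\end{equation}

Let $\Gamma_i$ be the simple graph underlying $G_i$, viewed as a 1-dimensional complex.
Let $Y=\Gamma_1\times\Gamma_2$ be the product square complex; its vertices are the labels.
For each label $y$, choose a vertex $z_y$ of $K_0$ with that label, and put $h(y)=c(z_y)$.

The corners of any cell of $Y$ are pairwise near. By~(\ref{e:near}), so are their images under~$h$.
Since $H$ has no triangle, these images lie in one closed edge of~$H$.
Extending linearly over edges and bilinearly over squares, we get a continuous map $h:Y\to H$.
We also extend $\lambda$ to a continuous map $K_0\to Y$, by sending each edge to a straight segment in a
cell.

We claim that $c$ is homotopic to $h\circ\lambda$.
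Let $zz'$ be an edge of $K_0$, and consider the smallest cell containing $\lambda(z)$ and $\lambda(z')$.
By~(\ref{e:near}), the vertices $c(z)$, $c(z')$ and the $h$-images of the corners of this cell are
pairwise near. Hence $c$ and $h\circ\lambda$ send $zz'$ into a common closed edge of~$H$.
The straight-line homotopies inside these edges agree at the vertices of~$K_0$, which proves the claim.

\medskip\noindent{\it Fundamental groups.}
We have $\pi_1(Y)=\pi_1(\Gamma_1)\times\pi_1(\Gamma_2)$.
Let $\Lambda_1$, $\Lambda_2$ be the images of the two factors in the free group $\pi_1(H)$.
They commute elementwise.

Suppose that both are nontrivial. In a free group the centralizer of a nontrivial element is cyclic, and
commuting nontrivial elements have the same centralizer. So $h_*\pi_1(Y)=\Lambda_1\Lambda_2$ is cyclic.
By the claim, on each component of $S_{12}$ the coloring $c$ lifts to a cover of $H$ with at most one
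circuit. Lemma~\ref{l:tree} then gives a 3-edge-coloring of $S_{12}$, contrary to
Lemma~\ref{l:project}.

Thus one of the two groups is trivial, and by symmetry we may assume that it is~$\Lambda_2$.
As $\Gamma_1$ is connected, $h$ is trivial on the fundamental group of $\{u\}\times\Gamma_2$ for every
vertex $u$ of~$G_1$.

Consider a copy $D_e$ in $S_{12}$, with left pair $a,b$.
All its vertices have the same first coordinate~$u$, so $\lambda$ maps $D_e$ into
$\{u\}\times\Gamma_2$. By the claim, on each component of $D_e$ the coloring $c$ lifts to the infinite
cubic tree. In particular, any 3-edge-coloring of the tree pulls back to each component.

If $a$ and $b$ belonged to different components, we could permute the colors in one of them to give $a$
and $b$ the same color. This contradicts~(D1).
If their lifts were equal, or had no common end, Lemma~\ref{l:tree} would again contradict~(D1).
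Hence their lifts are distinct edges with a common end, and so are $c(a)$ and~$c(b)$.

This holds for every edge $e$ of~$G_1$, so Lemma~\ref{l:project} gives $G_1\cc H$.
If $\Lambda_1$ is trivial instead, the same argument applied to $S_{21}$ gives $G_2\cc H$.
\end{proofof}

\subsection{The Petersen graph}

For $H=\Pt$, alternative (b) of Lemma~\ref{l:Wforces} does occur, and ties no longer work.
We put that alternative to use in a different way. The notion of capacity below is modelled on the one
used for circular flows by Esperet, Mazzuoccolo, and Tarsi~\cite{EMT}.

A \emph{network} is a graph $X$ with two distinct terminals. Consider the mappings $E(X)\to E(\Pt)$ for
which the classes of the edges sum to zero at every non-terminal vertex.
In each of them the two terminals have the same sum. The \emph{capacity} $\sigma(X)\subseteq A(\Pt)$ is
the set of all sums that occur. Put $B=\{[e]:e\in E(\Pt)\}$.

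Note that $0\in\sigma(X)$ if and only if $X\cc\Pt$. The capacity is invariant under automorphisms
of~$\Pt$, and joining two networks in series intersects their capacities.

\begin{lemma}\label{l:filter}
Let $F$ be the network obtained from $\Pt$ by deleting an edge, whose ends become the terminals.
Then $\sigma(F)=B\cup\{0\}$.
\end{lemma}

\begin{proof}
The non-terminal part of $F$ is $W$, and the sum at one terminal is $[c(d_0)]+[c(d_4)]$, where $c$ is a
$\Pt$-coloring of~$W$. The value $0$ occurs by Lemma~\ref{l:Wexists}. The values in $B$ come from
automorphisms of~$\Pt$.

Conversely, apply Lemma~\ref{l:Wforces}. In case (a) the sum is zero.
In case (b), the two vertices of $\Pt$ outside the image are adjacent, and each has two neighbors among
the images of $v_0,v_2,v_4,v_6$. Since $\Pt$ has girth~5, these neighbors are paired as $v_0,v_4$ and
$v_2,v_6$. So $c(d_0)$ and $c(d_4)$ are distinct edges with a common end, and their sum lies in~$B$.
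\end{proof}

\begin{lemma}\label{l:switch}
If $G$ is a cubic graph with $\Pt\cc G$ and $G\ncc\Pt$, then there is a network $X$ with $\sigma(X)=B$
and $X\cc G$.
\end{lemma}

\begin{proof}
Add a copy of $F$ in parallel to each edge of~$G$, one edge at a time.
Every graph in this sequence maps to~$G$, since $F\cc\Pt\cc G$.
The first graph does not map to~$\Pt$. The last one does: give each edge of $G$ and the copy of $F$
parallel to it the same value in~$B$.

Hence some graph $Z$ in the sequence does not map to $\Pt$, while the next one does.
Take as terminals of $Z$ the two vertices at which the next copy of $F$ is attached.
Then $\sigma(Z)$ meets $\sigma(F)=B\cup\{0\}$ but does not contain~$0$.
As $\Pt$ is edge-transitive, $B\subseteq\sigma(Z)$.
Let $X$ consist of $Z$ and $F$ in series. Then $\sigma(X)=B$, and $X\cc G$ because both $Z$ and $F$ map
to~$G$.
\end{proof}

\begin{proofof}{Theorem~\ref{t:Pt}}
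Let $N$ be a bridgeless graph with $N\ncc\Pt$ that has the fewest edges and no isolated vertices.
It exists because $G_1\ncc\Pt$. Clearly $N$ is connected and has at least two vertices.

If $\{e,f\}$ were a cut of~$N$, then a mapping of $N/e$ to $\Pt$ would extend to $N$ by giving $e$ the
image of~$f$. So $N$ is 3-edge-connected. For each edge $e$, the graph $N-e$ is therefore bridgeless, and
it maps to $\Pt$ by minimality.

Choose distinct non-loop edges $e_1,e_2$ of~$N$. Replace $e_i$ by the network $X_i$ that
Lemma~\ref{l:switch} gives for~$G_i$, and call the result~$K$.
Since $\sigma(X_1)=\sigma(X_2)=B$, a mapping of $K$ to $\Pt$ would give one of~$N$. So $K\ncc\Pt$.

The graph $K$ is the edge-disjoint union of $X_1$ and the graph obtained from $N-e_1$ by replacing $e_2$
with~$X_2$. The first maps to~$G_1$. The second maps to~$\Pt$, because $N-e_1\cc\Pt$ and
$\sigma(X_2)=B$, and hence it maps to $G_1$ as well. Thus $K\cc G_1$, and similarly $K\cc G_2$.

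Let $K'$ be the cubic graph given by Corollary~\ref{c:cubic}. Since $K\cc K'$, we have $K'\ncc\Pt$.
Some component of $K'$ has all the required properties.
\end{proofof}

\subsection{Consequences}

\begin{proofof}{Corollary~\ref{c:five}}
Let $H$ be a cyclically 5-edge-connected cubic graph. If $H$ is 3-edge-colorable, then
$H\cc K_2^3\cc H$, and Theorem~\ref{t:product} applies.

Otherwise $H$ has at least ten vertices. If a vertex set contains a circuit and is left by at most four
edges, then its complement induces a forest, and so has at most two vertices.
It follows that $H$ has girth at least~5, and that it contains $W$ only if it has exactly ten vertices.
So $H$ is admissible or $H=\Pt$. Use Theorem~\ref{t:product} or Theorem~\ref{t:Pt}, respectively.
\end{proofof}

\begin{proofof}{Corollary~\ref{c:sequence}}
List the snarks that do not map to $H$ as $G_1,G_2,\dots$, with repetitions if necessary.
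The list is nonempty: $\Pt$ belongs to it if $H=K_2^3$, and also if $H$ is admissible.
Indeed, in the latter case an $H$-coloring of $\Pt$ would give $d_0$ and $d_4$ the same color by
Lemma~\ref{l:Wforces}, although they are adjacent.

Put $L_1=G_1$, and let $L_{n+1}$ be the graph given by Theorem~\ref{t:product} for $L_n$ and~$G_{n+1}$.
Each $L_n$ is a snark that does not map to~$H$, and $G_i$ colors $L_n$ whenever $n\ge i$.
\end{proofof}

\section{Concluding remarks}

Theorem~\ref{t:Pt} applies to any two counterexamples to Jaeger's conjecture once a copy of $\Pt$ is
attached to each of them across a 2-edge-cut. We do not know whether this modification is needed.

\begin{question}
Is the Petersen graph multiplicative? Is every cyclically 4-edge-connected cubic graph multiplicative?
\end{question}

For targets of girth at least~5, the only obstacle is alternative (b) of Lemma~\ref{l:Wforces}.
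The proof of Theorem~\ref{t:product} would apply to any multipole that has the colorings of
Lemma~\ref{l:Wexists} and whose $H$-colorings all satisfy alternative~(a).

The graph $K$ of Theorem~\ref{t:product} behaves like a meet of $G_1$ and $G_2$ when it is tested against
admissible targets. We have not shown that it is a meet.

\begin{question}
Do two incomparable snarks ever have a greatest lower bound in the order given by cycle-continuous
mappings?
\end{question}

\begin{thebibliography}{99}

\bibitem{DNR}
M.~DeVos, J.~Ne\v{s}et\v{r}il, and A.~Raspaud,
\emph{On edge-maps whose inverse preserves flows or tensions},
in: Graph Theory in Paris, Birkh\"auser, 2007, 109--138.

\bibitem{ES}
M.~El-Zahar and N.~Sauer,
\emph{The chromatic number of the product of two 4-chromatic graphs is~4},
Combinatorica 5 (1985), 121--126.

\bibitem{EMT}
L.~Esperet, G.~Mazzuoccolo, and M.~Tarsi,
\emph{The structure of graphs with circular flow number 5 or more, and the complexity of their
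recognition problem}, J.~Comb. 7 (2016), 453--479.

\bibitem{GJMMMU}
J.~Goedgebeur, J.~Jooken, E.~M\'a\v{c}ajov\'a, D.~Mattiolo, G.~Mazzuoccolo, and N.~Ulyanov,
\emph{Disproving the Petersen Coloring Conjecture: theoretical analysis and an infinite family of
counterexamples}, arXiv:2608.10028 (2026).

\bibitem{HHMN}
R.~H\"aggkvist, P.~Hell, D.~J.~Miller, and V.~Neumann Lara,
\emph{On multiplicative graphs and the product conjecture},
Combinatorica 8 (1988), 63--74.

\bibitem{Isaacs}
R.~Isaacs,
\emph{Infinite families of nontrivial trivalent graphs which are not Tait colorable},
Amer. Math. Monthly 82 (1975), 221--239.

\bibitem{Jaeger}
F.~Jaeger,
\emph{Nowhere-zero flow problems},
in: Selected Topics in Graph Theory~3, Academic Press, 1988, 71--95.

\bibitem{Kochol}
M.~Kochol,
\emph{Snarks without small cycles},
J.~Combin. Theory Ser.~B 67 (1996), 34--47.

\bibitem{Putman}
B.~Putman,
\emph{A 112-vertex counterexample to the Petersen Coloring Conjecture},
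arXiv:2608.10012 (2026).

\bibitem{Samal}
R.~\v{S}\'amal,
\emph{Cycle-continuous mappings -- order structure},
arXiv:1212.6909 (2012).

\bibitem{Shitov}
Y.~Shitov,
\emph{Counterexamples to Hedetniemi's conjecture},
Ann. of Math. 190 (2019), 663--667.

\bibitem{Wrochna}
M.~Wrochna,
\emph{Square-free graphs are multiplicative},
J.~Combin. Theory Ser.~B 122 (2017), 479--507.

\end{thebibliography}

\end{document}
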